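\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\def\sumx{\sideset{}{^\star}\sum}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of a subconvex bound for $\rm GL(3)$ $L$-functions in the $t$-aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aggarwal's estimate
$$L(1/2+it,\pi)\ll_{\pi,\epsilon}(1+|t|)^{3/4-3/40+\epsilon}$$
for an arbitrary Hecke--Maass cusp form $\pi$ for $\rm SL(3,\BZ)$. A Farey dissection and one application of the Voronoi formula reduce it to van der Corput's second derivative test. The argument needs no delta symbol, no stationary phase computation and no Weil bound.
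\end{abstract}
\maketitle

\section{Introduction and statement of result}

Fix a Hecke--Maass cusp form $\pi$ for $\rm SL(3,\BZ)$, and write $\lambda(m,n)$ for its Fourier coefficients, with $\lambda(1,1)=1$. Its $L$-function is the entire continuation of
$$L(s,\pi)=\sum_{n\geq1}\lambda(1,n)n^{-s},\qquad \operatorname{Re}(s)>1.$$
The purpose of this paper is to give a simple proof of the following theorem of Aggarwal \cite{Agg}.

\begin{Theorem}\label{main theorem}
For all $t\in\BR$ and $\epsilon>0$,
$$L(1/2+it,\pi)\ll_{\pi,\epsilon}(1+|t|)^{3/4-3/40+\epsilon}.$$
\end{Theorem}

The convexity exponent $3/4$ was lowered to $11/16$ by Li \cite{Li} for self-dual $\pi$, and by Munshi \cite{Mun} for all $\pi$. Aggarwal reached $27/40$ by refining Munshi's delta method, and Huang \cite{Huang} treated more general phases in a similar way. Better exponents are now known. Aggarwal, Leung and Munshi \cite{ALM} obtained $5/8$, and the second moment bound of Dasgupta, Leung and Young \cite{DLY} gives $2/3$. Each of these proofs for general $\pi$ uses a delta symbol, repeated Poisson summation and stationary phase, and the last two also use the bounds of Deligne or Weil. Lin \cite{Lin}, following Holowinsky and Nelson \cite{HN}, avoided the delta symbol, but obtained the weaker exponent $3/4-1/36$.

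The only automorphic inputs here are the approximate functional equation, the Rankin--Selberg bound, and the Voronoi formula with the standard asymptotics of its kernel. The simplification has three sources.
\begin{enumerate}
\item Euler's integral for $\Gamma(s)$ already writes $n^{-s}$ in terms of additive characters. Cutting it into Farey arcs replaces the delta symbol and the first Poisson summation.
\item The weight function attached to an arc has small $L^1$-norm. We may therefore bound the integral in the Voronoi formula by the triangle inequality, and never evaluate it.
\item After the Cauchy--Schwarz inequality, one elementary exponential sum estimate (Lemma \ref{key lemma}) replaces the second Poisson summation and the integrals it produces.
\end{enumerate}

The plan of applying the Voronoi formula and then removing the dual coefficients by Cauchy--Schwarz is Munshi's \cite{Mun}, and the two terms in Proposition \ref{main prop} below are those found in \cite{Agg}. The combination of Farey fractions with a summation formula goes back to Jutila \cite{Jut} and to Bombieri and Iwaniec \cite{BI}. On $\rm GL(3)$ it was used by Miller \cite{Mil} for linear phases. It was proposed for the present problem, with a weaker exponent, in a preprint of Baier and Zhao \cite{BZ}, who dissect the range of $n$ and apply stationary phase. In Section \ref{cauchy section} we use the Kolmogorov--Seliverstov--Plessner device for linearizing a maximum, and the spacing argument familiar from the large sieve.

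Since $\overline{L(1/2+it,\pi)}=L(1/2-it,\tilde\pi)$, where $\tilde\pi$ is the dual form, we may suppose that $t$ is positive and large. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity give
\begin{equation}\label{AFE}
L(1/2+it,\pi)\ll t^\epsilon\Big(1+\sup_{N\leq t^{3/2+\epsilon}}|S(N)|\Big),\qquad
S(N)=\sum_{n\geq1}\frac{\lambda(1,n)}{n^{1/2+it}}V\Big(\frac nN\Big).
\end{equation}
Here $V$ is smooth, is supported in $[1,2]$ and satisfies $V^{(j)}\ll_j1$. It may depend on $N$ and $t$.

\begin{Proposition}\label{main prop}
Let $Q$ be an integer such that
\begin{equation}\label{Q range}
t^{1/2}\leq Q\leq N^{1/2}\qquad\text{and}\qquad Q>20N/t.
\end{equation}
Then
$$S(N)\ll t^\epsilon\bigg(\frac{N}{Q^{3/2}}+\frac{Qt^{1/2}}{N^{1/4}}\bigg).$$
\end{Proposition}

This implies Theorem \ref{main theorem}. For $N\leq t^{27/20}$, Lemma \ref{RS} gives $S(N)\ll N^{1/2+\epsilon}\ll t^{27/40+\epsilon}$. For $t^{27/20}<N\leq t^{3/2+\epsilon}$, the integer $Q=\lceil N^{1/3}t^{1/20}\rceil$ satisfies \eqref{Q range}, and so
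$$S(N)\ll t^\epsilon\big(N^{1/2}t^{-3/40}+N^{1/12}t^{11/20}\big)\ll t^{27/40+\epsilon}.$$
It remains to insert these bounds in \eqref{AFE}.

\subsection*{Notations}
We write $e(x)=\exp(2\pi ix)$, $\|x\|$ for the distance from $x$ to $\BZ$, and $\tau$ for the divisor function. A star restricts a sum to reduced residues, and $S(u,v;c)=\sum^\star_{b\bmod c}e((u\overline b+vb)/c)$ is the Kloosterman sum. The small number $\epsilon>0$ need not be the same at each occurrence. Implied constants may depend on $\pi$ and $\epsilon$, and $A\asymp B$ means $A\ll B\ll A$.

\section{Outline of the proof}

This section is only a guide, and nothing later depends on it. Take $N=t^{3/2}$ and $Q=t^{11/20}$, and consider only moduli $q\asymp Q$. Put
$$R=Qt/N=t^{1/20},\qquad K=N/Q^2=t^{2/5},\qquad M=N^2/Q^3=t^{27/20}.$$

For $n\asymp N$, the function $n^{-1/2-it}$ is an integral of characters $e(-n\alpha)$ with $\alpha\asymp t/N$. This range is covered by about $QR$ Farey arcs, whose centres $a/q$ have $a\asymp R$. On each arc the Voronoi formula gives a dual sum of length $M$. We freeze the variable of integration at its worst value, and are left with roughly
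$$\Big(\frac{1}{MRQ^2}\Big)^{1/2}\sum_{q\asymp Q}\ \sum_{a\asymp R}\bigg|\sum_{m\asymp M}\lambda(m,1)S(\overline a,-m;q)\,e(3y_{a,q}m^{1/3})\bigg|.$$
All we shall use about the numbers $y_{a,q}$ is that $y_{a,q}M^{1/3}\ll K$.

Now apply Cauchy--Schwarz in $m$ and open the Kloosterman sums. This leads to sums
$$\sum_{m\asymp M}e(\theta m+3ym^{1/3}),\qquad \theta=\frac{b_2}{q_2}-\frac{b_1}{q_1},\qquad |y|M^{1/3}\ll K.$$
For $\theta\notin\BZ$, partial summation would bound this by $K/\|\theta\|$, whereas van der Corput's test gives $K^{1/2}/\|\theta\|$. On average over the fractions, $1/\|\theta\|$ is only $O(\log Q)$. For $\theta\in\BZ$, the sum over $b_1=b_2$ is a Ramanujan sum, which essentially forces $a_1=a_2$. The two cases together give
$$|S(N)|^2\ll t^\epsilon\big(M+RQ^2K^{1/2}\big)\ll t^{27/20+\epsilon}.$$

\section{Preliminaries on automorphic forms}

See \cite{Gol} for background. The first lemma is the usual consequence of Rankin--Selberg theory (see \cite[\S3]{Lin}).

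\begin{Lemma}\label{RS}
For $X\geq1$ we have $\sum_{d^2m\leq X}|\lambda(m,d)|^2\ll X^{1+\epsilon}$. Also $|\lambda(m,d)|=|\lambda(d,m)|$.
\end{Lemma}

The second is the Voronoi formula of Miller and Schmid \cite{MS}, in a convenient normalization.

\begin{Lemma}\label{voronoi}
There are smooth functions $G_\pm(v)=e(\pm3v)W_\pm(v)$ on $(0,\infty)$, depending only on $\pi$ and satisfying
\begin{equation}\label{W bound}
v^jW_\pm^{(j)}(v)\ll_j(1+v)^{1/2}\qquad(j\geq0),
\end{equation}
such that for $(a,q)=1$ and $h\in C_c^\infty(0,\infty)$,
$$\sum_{n\geq1}\lambda(1,n)e\Big(-\frac{an}q\Big)h(n)
=\sum_\pm\sum_{d\mid q}\sum_{m\geq1}\frac{\lambda(m,d)}{\sqrt{mq}}\,S\Big(\overline a,\mp m;\frac qd\Big)
\int_0^\infty h(x)\,G_\pm\bigg(\frac{(d^2mx)^{1/3}}q\bigg)\frac{dx}{\sqrt x}.$$
\end{Lemma}

\begin{proof}
By \cite{MS}, in the form recorded in \cite[\S3]{Lin}, the left side equals
$$\frac1{q^2}\sum_\pm\sum_{d\mid q}\sum_{m\geq1}d\,\lambda(m,d)\,S\Big(\overline a,\mp m;\frac qd\Big)\int_0^\infty h(x)J_\pm\Big(\frac{d^2mx}{q^3}\Big)dx,$$
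where $J_\pm$ is the Bessel kernel of $\pi$. So the identity holds with $G_\pm(v)=v^{3/2}J_\pm(v^3)$. The kernel has the following known properties (see \cite[Theorem 14.1]{Qi} and \cite[\S3]{Lin}, and \cite[\S1.2]{QiI} for the sector).
\begin{itemize}
\item For $0<z\ll1$ we have $z^jJ_\pm^{(j)}(z)\ll_jz^{-1/2}$. This uses the theorem of Jacquet and Shalika that the Langlands parameters of $\pi$ have real parts in $(-1/2,1/2)$.
\item For large $v$ we have $J_\pm(v^3)=v^{-1}e(\pm3v)w_\pm(v)+E_\pm(v)$. Here $E_\pm$ and all its derivatives decay rapidly, and $w_\pm$ is holomorphic and bounded for large $|v|$ in a sector around the positive real axis.
\end{itemize}
Cauchy's estimate gives $v^jw_\pm^{(j)}(v)\ll_j1$ for large $v$, and \eqref{W bound} follows.
\end{proof}

\section{Exponential sums and integrals}

We use three textbook estimates; see \cite[Lemma 4.2]{Tit} (with the second mean value theorem) and \cite[Theorems 2.1 and 2.2]{GK}. Let $f$ be smooth and real on a bounded interval $I$, and let $\mu>0$.
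\begin{enumerate}
\item[(A)] If $f'$ is monotone with $|f'|\geq\mu$, and $g$ is positive and monotone, then $\int_Ig(u)e(f(u))\,du\ll\mu^{-1}\sup g$.
\item[(B)] (Kusmin--Landau) If $f'$ is monotone with $\|f'\|\geq\mu$, then $\sum_{m\in I}e(f(m))\ll\mu^{-1}$.
\item[(C)] (van der Corput) If $|f''|\asymp\mu$ and $P\geq\max(1,|I|)$, then $\sum_{m\in I}e(f(m))\ll P\mu^{1/2}+\mu^{-1/2}$.
\end{enumerate}

\begin{Lemma}\label{key lemma}
Let $X,K_1,K_2\geq1$ and $0<y_iX^{1/3}\leq K_i$ for $i=1,2$. Fix a sign, and put
$$\CK(\theta)=\sum_{m\leq X}e(\theta m)\,G_\pm(y_1m^{1/3})\,\overline{G_\pm(y_2m^{1/3})}.$$
Then $\CK(0)\ll(K_1K_2)^{1/2}X$, and for real $\theta\notin\BZ$,
$$\CK(\theta)\ll(K_1K_2)^{1/2}\,\frac{(K_1+K_2)^{1/2}}{\|\theta\|}\log2X.$$
\end{Lemma}

\begin{proof}
The first bound is immediate from \eqref{W bound}. For the second, assume $0<|\theta|\leq1/2$, and split $[1,X]$ into $O(\log2X)$ intervals $[P,2P)\cap[1,X]$ with $1\leq P\leq X$. On each of them, the supremum and the total variation of $W_\pm(y_1u^{1/3})\overline{W_\pm(y_2u^{1/3})}$ are $O((K_1K_2)^{1/2})$, by \eqref{W bound}. Put
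$$y=\pm(y_1-y_2),\qquad f(u)=\theta u+3yu^{1/3},\qquad Z=|y|P^{1/3}\leq K_1+K_2.$$
By partial summation it suffices to show that, for every interval $I\subset[P,2P]$,
\begin{equation}\label{vdC}
\sum_{m\in I}e(f(m))\ll\frac{1+Z^{1/2}}{|\theta|}.
\end{equation}
On $I$ the derivative $f'$ is monotone, $|f'-\theta|\leq Z/P$, and $|f''|\asymp Z/P^2$. If $Z\leq P|\theta|/2$, then $\|f'\|\geq|\theta|/2$, and (B) gives \eqref{vdC}. Otherwise $P<2Z/|\theta|$, and (C) gives the bound $Z^{1/2}+PZ^{-1/2}\ll Z^{1/2}/|\theta|$.
\end{proof}

\section{Application of the Farey dissection and the Voronoi formula}

We begin the proof of Proposition \ref{main prop}. Note that \eqref{Q range} implies $t\leq N\leq t^2$. Put
$$\eta=t/N\leq1,\qquad I=[\eta/20,\ \eta/2].$$

\subsection{Euler's integral}
For $s=1/2+it$ and $n>0$ we have the improper integral
$$\int_0^\infty\alpha^{s-1}e(-n\alpha)\,d\alpha=\kappa\,n^{-s},\qquad\kappa=\Gamma(s)(2\pi)^{-s}e^{-i\pi s/2},$$
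and $|\kappa|^2=(1+e^{-2\pi t})^{-1}\asymp1$. The integrand equals
$$-i\,g(\alpha)\frac{d}{d\alpha}\big(\alpha^{it}e(-n\alpha)\big),\qquad g(\alpha)=\frac{\alpha^{1/2}}{t-2\pi n\alpha}.$$
Let $N\leq n\leq2N$. On each of $(0,\eta/20]$ and $[\eta/2,\infty)$, the function $g$ is monotone and is $O(\eta^{1/2}/t)$. Integrating by parts once, we see that these two ranges contribute $O(\eta^{1/2}/t)$. Now multiply by $\lambda(1,n)V(n/N)$ and sum over $n$. By Lemma \ref{RS} and the inequality $N\eta^{1/2}/t\leq t^{1/2}$,
\begin{equation}\label{euler}
\kappa\,S(N)=\sum_{n\geq1}\lambda(1,n)V\Big(\frac nN\Big)\int_I\alpha^{-1/2+it}e(-n\alpha)\,d\alpha+O(t^{1/2+\epsilon}).
\end{equation}

\subsection{The Farey dissection}
The Farey dissection of order $Q$ \cite[\S3.8]{HW} partitions $\BR$ into intervals, one for each reduced fraction $a/q$ with $1\leq q\leq Q$, on which $|\alpha-a/q|\leq1/(qQ)$. Let $I_{a,q}$ be the intersection of this interval with $I$, and let $\CF$ be the set of pairs $(a,q)$ for which $I_{a,q}$ is nonempty. Since $1/Q<\eta/20$, such a pair has $0<a/q<\eta$. Thus
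\begin{equation}\label{a range}
1\leq a\leq\eta q\leq q\qquad\text{for }(a,q)\in\CF.
\end{equation}
We can now write \eqref{euler} as
\begin{equation}\label{farey}
\kappa\,S(N)=\sum_{(a,q)\in\CF}\ \sum_{n\geq1}\lambda(1,n)e\Big(-\frac{an}q\Big)h_{a,q}(n)+O(t^{1/2+\epsilon}),
\end{equation}
where
$$h_{a,q}(x)=V\Big(\frac xN\Big)\int_{I_{a,q}}\alpha^{-1/2+it}\,e\Big(-x\Big(\alpha-\frac aq\Big)\Big)d\alpha.$$

\begin{Lemma}\label{h lemma}
For $(a,q)\in\CF$, the function $h_{a,q}$ is smooth and supported in $[N,2N]$, and
$$h_{a,q}^{(j)}(x)\ll_j(qQ)^{-j},\qquad\int_N^{2N}|h_{a,q}(x)|\frac{dx}{\sqrt x}\ll t^{-1/2}\log t.$$
\end{Lemma}

\begin{proof}
Differentiate under the integral sign and use $qQ\leq N$. This gives
\begin{equation}\label{h trivial}
h_{a,q}^{(j)}(x)\ll_j\eta^{-1/2}(qQ)^{-1-j}.
\end{equation}
The first bound follows, since $1\leq\eta^{-1}\leq q$ by \eqref{a range}.

The phase $\frac t{2\pi}\log\alpha-x\alpha$ has the monotone derivative $t/(2\pi\alpha)-x$. Let $x_0$ be any value of $t/(2\pi\alpha)$ on $I_{a,q}$. As $t\leq Q^2$ and $\eta^{-1}\leq q$, we have
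$$\frac t{2\pi\alpha}-x_0\ll\frac{t}{\eta^2qQ}\leq qQ\qquad\text{for all }\alpha\in I_{a,q}.$$
We apply (A) if $|x-x_0|$ exceeds a large constant times $qQ$, and \eqref{h trivial} otherwise. In both cases
$$h_{a,q}(x)\ll\frac{\eta^{-1/2}}{qQ+|x-x_0|}.$$
Integrating this gives the second bound, because $\eta N=t$.
\end{proof}

\subsection{The Voronoi formula}
Apply Lemma \ref{voronoi} to each $n$-sum in \eqref{farey}. With $x=Nu^3$ and $v=(d^2mN)^{1/3}/q$, the integral that appears is
$$3N^{1/2}\int_1^{2^{1/3}}u^{1/2}\,h_{a,q}(Nu^3)\,W_\pm(vu)\,e(\pm3vu)\,du.$$
Integrate by parts $j$ times. By \eqref{W bound} and Lemma \ref{h lemma}, the integral is
$$\ll_jN^{1/2}(1+v)^{1/2}\Big(\frac N{qQv}\Big)^j=N^{1/2}(1+v)^{1/2}\Big(\frac{N^2}{Q^3d^2m}\Big)^{j/3}.$$
Taking $j$ large, we see that the terms with
$$d^2m>M:=t^\epsilon N^2/Q^3$$
contribute $O(1)$ in total. For the remaining terms, we bring the sums over $d$ and $m$ inside the $x$-integral and use the second bound of Lemma \ref{h lemma}. This gives
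\begin{equation}\label{S to T}
S(N)\ll t^{-1/2+\epsilon}(T_++T_-)+t^{1/2+\epsilon},
\end{equation}
where
$$T_\pm=\sum_{(a,q)\in\CF}\ \max_{N\leq x\leq2N}\bigg|\sum_{d\mid q}\ \sum_{m\leq M/d^2}\frac{\lambda(m,d)}{\sqrt{mq}}\,S\Big(\overline a,\mp m;\frac qd\Big)\,G_\pm\bigg(\frac{(d^2mx)^{1/3}}q\bigg)\bigg|.$$

\section{Cauchy--Schwarz and the spacing of fractions}\label{cauchy section}

Fix a sign. For each $(a,q)\in\CF$, choose a point $x_{a,q}$ at which the maximum is attained, and replace the absolute value by a factor $\omega_{a,q}$ of modulus one. Move the sums over $d$ and $m$ to the outside. Lemma \ref{RS} gives $\sum_{d^2m\leq M}|\lambda(m,d)|^2/(d^2m)\ll t^\epsilon$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{cauchy}
T_\pm^2\ll t^\epsilon\sum_{d\leq\min(Q,\sqrt M)}d^2\,U(d),
\end{equation}
where
$$U(d)=\sum_{m\leq M/d^2}\bigg|\sum_{\substack{(a,q)\in\CF\\ d\mid q}}\frac{\omega_{a,q}}{\sqrt q}\,S\Big(\overline a,\mp m;\frac qd\Big)\,G_\pm\bigg(\frac{(d^2mx_{a,q})^{1/3}}q\bigg)\bigg|^2.$$
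Expand the square and both Kloosterman sums. Writing $c_i=q_i/d$, we obtain
\begin{equation}\label{expanded}
U(d)=\sum_{\substack{(a_1,q_1),(a_2,q_2)\in\CF\\ d\mid q_1,\ d\mid q_2}}\frac{\omega_{a_1,q_1}\overline{\omega_{a_2,q_2}}}{\sqrt{q_1q_2}}
\ \sumx_{b_1\bmod c_1}\ \sumx_{b_2\bmod c_2}e\bigg(\frac{\overline{a_1b_1}}{c_1}-\frac{\overline{a_2b_2}}{c_2}\bigg)\,
\CK\bigg(\mp\Big(\frac{b_1}{c_1}-\frac{b_2}{c_2}\Big)\bigg).
\end{equation}
Here $\CK$ is the sum in Lemma \ref{key lemma}, with $X=M/d^2$ and $y_i=(d^2x_{a_i,q_i})^{1/3}/q_i$. These parameters do not depend on $b_1$ or $b_2$. The lemma applies with
$$K_i=Y/q_i,\qquad\text{where}\quad Y=(2MN)^{1/3}\quad\text{satisfies}\quad Q\leq Y\ll t^\epsilon N/Q.$$
Let $U^\flat(d)$ be the part of \eqref{expanded} in which $b_1/c_1\equiv b_2/c_2\pmod1$, and let $U^\sharp(d)$ be the rest.

\subsection{Diagonal contribution}
The two fractions are reduced, so in $U^\flat(d)$ we have $c_1=c_2=c$, $q_1=q_2=q$ and $b_1=b_2=b$. The sum over $b$ is a Ramanujan sum, and
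$$\bigg|\ \sumx_{b\bmod c}e\bigg(\frac{(\overline{a_1}-\overline{a_2})\overline b}c\bigg)\bigg|\leq\gcd(\overline{a_1}-\overline{a_2},c)=\gcd(a_1-a_2,c).$$
By \eqref{a range} there are at most $\eta q$ values of $a_1$. Since $c\mid q$, each of them has $\sum_{a_2\leq q}\gcd(a_1-a_2,c)\leq q\tau(c)$. Using the bound for $\CK(0)$, we find
\begin{equation}\label{diagonal}
U^\flat(d)\ll\sum_{\substack{q\leq Q\\ d\mid q}}\frac1q\cdot\frac Yq\cdot\frac M{d^2}\cdot\eta q\cdot q\tau(q)
\ll t^\epsilon\,\frac{\eta YQM}{d^3}\ll\frac{t^{1+\epsilon}N^2}{d^3Q^3}.
\end{equation}

\subsection{Off-diagonal contribution}
In $U^\sharp(d)$ we bound every term by Lemma \ref{key lemma}. There are at most $\eta q_i$ values of $a_i$ for each $q_i$, and by symmetry we may replace $(K_1+K_2)^{1/2}$ by $2K_1^{1/2}$. Hence
$$U^\sharp(d)\ll t^\epsilon\eta^2Y\sum_{c_1\leq Q/d}\Big(\frac Y{dc_1}\Big)^{1/2}\ \sumx_{b_1\bmod c_1}\ \ \sum_{c_2\leq Q/d}\ \ \sumx_{\substack{b_2\bmod c_2\\ b_2/c_2\not\equiv b_1/c_1}}\Big\|\frac{b_1}{c_1}-\frac{b_2}{c_2}\Big\|^{-1}.$$
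Distinct fractions modulo one with denominators at most $Q/d$ are at least $(d/Q)^2$ apart. The sum over $c_2$ and $b_2$ is therefore $O((Q/d)^2\log2Q)$, and
\begin{equation}\label{off-diagonal}
U^\sharp(d)\ll t^\epsilon\,\frac{\eta^2Y^{3/2}}{d^{1/2}}\Big(\frac Qd\Big)^{7/2}\ll\frac{t^{2+\epsilon}Q^2}{d^4N^{1/2}}.
\end{equation}

\subsection{\texorpdfstring{Estimating $S(N)$}{Estimating S(N)}}
Inserting \eqref{diagonal} and \eqref{off-diagonal} in \eqref{cauchy} and summing over $d$ gives
$$T_\pm^2\ll t^{1+\epsilon}\bigg(\frac{N^2}{Q^3}+\frac{tQ^2}{N^{1/2}}\bigg).$$
Hence, by \eqref{S to T},
$$S(N)\ll t^\epsilon\bigg(\frac N{Q^{3/2}}+\frac{Qt^{1/2}}{N^{1/4}}+t^{1/2}\bigg).$$
The third term is at most the second, because $Q\geq t^{1/2}\geq N^{1/4}$. This proves Proposition \ref{main prop}, and with it Theorem \ref{main theorem}. \qed

\end{document}
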